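\documentclass[11pt]{amsart}

\newcommand{\R}{\mathbb{R}}
\newcommand{\grad}{\nabla}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prob}{Problem}

\begin{document}

\title{Short proofs of symmetry breaking for composite membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among the subsets $D$ of a bounded domain that have a given measure,
consider those which minimize the first Dirichlet eigenvalue of
$-\Delta+\alpha\chi_D$. Chanillo, Grieser, Imai, Kurata and Ohnishi proved
that on thin annuli, and on dumbbells with a narrow handle, these sets are
less symmetric than the domain.

We give short proofs of both theorems in their full strength. For annuli the
argument needs only sine series, and it produces an explicit radius. For
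dumbbells it needs one compactness lemma and the mean value inequality.

Short proofs of existence, and of symmetry preservation under a convexity
assumption, are included.
\end{abstract}

\keywords{Composite membrane, first Dirichlet eigenvalue, symmetry breaking,
annulus, dumbbell}

\maketitle

\section{Problem and Main Results}\label{secintro}

Suppose a drum of given shape and total mass is to be made from a light and a
heavy material, with its fundamental tone as low as possible. This paper
concerns the following question.
\begin{quote}
{\bf Question.} Must the best arrangement of the two materials have the
symmetries of the drum?
\end{quote}

We use the more general formulation of Chanillo, Grieser, Imai, Kurata and
Ohnishi [CGIKO]. Let $\Omega\subset\R^n$ be a bounded open set with Lipschitz
boundary; we call it a {\em domain} if it is connected. Fix $\alpha>0$ and
$A\in[0,|\Omega|]$. Functions in $H^1_0(\Omega)$ are extended by zero, and
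$\|\cdot\|$ is the $L^2$ norm. For measurable $D\subset\Omega$ put
$$ Q(u,D)=\int|\grad u|^2+\alpha\int_D u^2 . $$
The minimum of $Q(u,D)$ over $u\in H^1_0(\Omega)$ with $\|u\|=1$ is the lowest
eigenvalue $\lambda_\Omega(\alpha,D)$ of
\begin{equation}\label{eqev}
-\Delta u+\alpha\chi_D u=\lambda u\quad\text{in }\Omega,\qquad
u=0\quad\text{on }\partial\Omega .
\end{equation}
The quantity to be minimized is this eigenvalue:
$$ \Lambda_\Omega=\Lambda_\Omega(\alpha,A)
   =\inf_{D\subset\Omega,\ |D|=A}\lambda_\Omega(\alpha,D). $$
We call $(u,D)$ an {\em optimal pair}, and $D$ an {\em optimal
configuration}, if $u\in H^1_0(\Omega)$, $u\ge0$, $\|u\|=1$, $|D|=A$ and
$Q(u,D)=\Lambda_\Omega$. Sets are identified modulo null sets, and
$D^c=\Omega\setminus D$.

Our main aim is a simpler proof of the two symmetry breaking theorems of
[CGIKO], which are Theorems \ref{thann} and \ref{thdumb} below. Two other
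results of that paper provide the setting. We prove them as well, so that no
statement of [CGIKO] is assumed. The first is Theorem 1 there.

\begin{theorem}\label{thexist}
On a domain $\Omega$, optimal pairs exist for all $\alpha>0$ and
$A\in[0,|\Omega|]$. Each of them satisfies:
\begin{enumerate}
\item[(a)] $u\in H^2_{\rm loc}(\Omega)\cap C^{1,\beta}(\Omega)\cap
C^\gamma(\overline\Omega)$ for all $\beta<1$ and some $\gamma>0$.
\item[(b)] $D=\{u\le t\}$ for some $t\ge0$.
\item[(c)] The set $\{x\in\Omega:u(x)=s\}$ is null, unless $s=t$ and
$\Lambda_\Omega(\alpha,A)=\alpha$.
\end{enumerate}
\end{theorem}

In (a), [CGIKO] has $H^2(\Omega)$. We state the interior version because the
global one can fail at re-entrant corners.

With convexity, the answer to the question is yes ([CGIKO, Theorem 4]).

\begin{theorem}\label{thpres}
Suppose that every nonempty section $\{x_1:(x_1,x')\in\Omega\}$ of the domain
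$\Omega$ is an interval centered at $0$, and let $(u,D)$ be an optimal pair.
On each section, $u$ is even in $x_1$ and strictly decreasing in $|x_1|$.
Hence $D$ is symmetric in $x_1$, and the sections of $D^c$ are intervals.
\end{theorem}

We come to the main results, which say that in general the answer is no. The
first is [CGIKO, Theorem 6], now with an explicit threshold.

\begin{theorem}\label{thann}
Let $\alpha>0$, $\delta\in(0,1)$ and $\Omega_a=\{x\in\R^2:a<|x|<a+1\}$. If
$$ a>a_0(\alpha,\delta):=\frac{\sqrt{6(1+1/\alpha)}}{\delta^{3/2}(1-\delta)}, $$
then no optimal configuration for $\Omega_a$ with $A=\delta|\Omega_a|$ is
rotationally symmetric.
\end{theorem}

For instance, $a\ge20$ is enough when $\delta=1/2$ and $\alpha\ge1$. The proof
also shows that, as $a\to\infty$, every optimal $D$ meets some radial segments
in length only $O(a^{-2/3})$; see \eqref{eqthin}.

The second main result is [CGIKO, Theorem 7]. Let $B_\pm$ be the open unit
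discs centered at $(\pm2,0)$, the {\em lobes}, and for $0<h<1$ let
$$ \Omega_h=B_-\cup\big((-2,2)\times(-h,h)\big)\cup B_+ . $$

\begin{theorem}\label{thdumb}
Given $\alpha>0$ and $A\in(0,2\pi)$, there is $h_0>0$ such that every optimal
pair $(u,D)$ for $\Omega_h$, $h<h_0$, has the following properties.
\begin{enumerate}
\item[(a)] Neither $u$ nor $D$ is symmetric about the $x_2$-axis.
\item[(b)] If $A>\pi$, then $D^c\subset B_-$ or $D^c\subset B_+$.
\end{enumerate}
\end{theorem}

Let us say what has become simpler. For annuli, [CGIKO] compares three
eigenvalue problems: the radial one, the one for the angular mode
$\sin N\theta$, and the Dirichlet problem on a sector. The gain comes from a
lower bound of Harnack type, uniform in $a$, for the intermediate
eigenfunction. We keep their idea of leaving a sector free of $D$. But we
compare both competitors directly with the number $\pi^2$, using one
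inequality on the unit interval. No eigenfunction of \eqref{eqev} appears, and
neither elliptic theory nor Theorem \ref{thexist} is used.

For dumbbells, [CGIKO] uses a boundary H\"older estimate uniform in $h$,
cut-off functions at the ends of the handle, continuity and strict
monotonicity of $\Lambda$ in $A$, a uniform sup bound, and Harnack's
inequality. We keep their guiding picture, the disconnected case $h=0$, and
need none of these five tools. We pass to the limit $h=0$ by the lemma that
also gives existence, and settle the limit problem by the bathtub principle.
The only pointwise estimate needed uniformly in $h$ is the mean value
inequality. The price is that we obtain no rate of convergence in $h$; the
theorem asserts none.

\medskip

The optimization problem goes back to Krein [Kr] and to Cox and McLaughlin
[CM]; see [V] for a survey. Symmetry breaking on annuli has since been proved
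for the fractional Laplacian in [GLL], along the scheme of [CGIKO], and for
Neumann conditions in [JP]. Mixed boundary conditions are treated in [CFP].
Another proof of Theorem \ref{thpres} is in [P]. Ours combines polarization
[BS] with the strong maximum principle, as is done for weighted eigenvalues in
[BDG], and we claim no novelty for that method. Parts (a)--(c) of Theorem
\ref{thexist} are proved essentially as in [CGIKO].

The remaining devices are classical too. Lemma \ref{lemcomp} is the usual
argument for Dirichlet problems on varying domains (see [D]), combined with the
bathtub principle. Lemma \ref{lemgap} is a spectral gap estimate in the spirit
of Temple's inequality. The last step for dumbbells uses the familiar trick of
adding a variable, followed by the argument of Hartogs' lemma on subharmonic
functions (see [H]).

\medskip

Section \ref{secbasic} contains the compactness lemma and the proof of Theorem
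\ref{thexist}. Theorems \ref{thpres}, \ref{thann} and \ref{thdumb} are proved
in the three independent parts of Section \ref{secsymm}. Section \ref{secopen}
lists two questions. The textbook facts we use are stated in the Appendix as
(F1)--(F4).

\section{Basic results}\label{secbasic}

\subsection{A compactness lemma}

We take a limit of the functions only, and choose the set afterwards. Thus no
weak limits of characteristic functions occur.

\begin{lem}\label{lemcomp}
Let $U$ be a bounded open Lipschitz set and $A\in[0,|U|]$. Let
$\Omega_j\supset U$ be open subsets of a fixed ball with
$|\Omega_j\setminus U|\to0$. Suppose that $0\le u_j\in H^1_0(\Omega_j)$,
$\|u_j\|=1$, $D_j\subset\Omega_j$, $|D_j|=A$, and
$$ \limsup_j Q(u_j,D_j)\le\Lambda_U(\alpha,A). $$
Then there is an optimal pair $(u,D)$ for $U$ such that $u_j\to u$ in $L^2$
along a subsequence.
\end{lem}

\begin{proof}
By Rellich's theorem, a subsequence converges to some $u\ge0$, weakly in
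$H^1(\R^n)$ and strongly in $L^2$. Then $\|u\|=1$. Since
$|\Omega_j\setminus U|\to0$, the limit vanishes a.e.\ outside $U$, so
$u\in H^1_0(U)$ by (F1).

By (F2), choose $D$ minimizing $\int_Du^2$ among the subsets of $U$ of measure
$A$. Enlarge $D_j\cap U$ to a set $D_j'\subset U$ of measure $A$. The part
added has measure at most $|\Omega_j\setminus U|\to0$, and $u_j^2\to u^2$ in
$L^1$, so
$$ \int_Du^2\le\int_{D_j'}u^2=\int_{D_j}u_j^2+o(1). $$
The Dirichlet integral is weakly lower semicontinuous. Hence
$Q(u,D)\le\liminf_j Q(u_j,D_j)\le\Lambda_U$.
\end{proof}

\subsection{Existence and regularity. Proof of Theorem \ref{thexist}}

For existence, apply Lemma \ref{lemcomp} with $\Omega_j=U=\Omega$ to a
minimizing sequence. We may take $u_j\ge0$, since $Q(|u|,D)=Q(u,D)$.

Let $(u,D)$ be any optimal pair and write $\Lambda=\Lambda_\Omega>0$. By (F3),
$u$ is positive in $\Omega$, solves \eqref{eqev} with $\lambda=\Lambda$, and
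has the regularity in (a). The set $D$ minimizes $\int_Du^2$. So by (F2) there
is $t\ge0$ with $u\le t$ a.e.\ on $D$ and $u\ge t$ a.e.\ on $D^c$.

Let $N=\{x\in\Omega:u(x)=s\}$. By (F1), applied to $u$ and to its first
derivatives, $\Delta u=0$ a.e.\ on $N$. Therefore $\alpha\chi_D=\Lambda$ a.e.\
on $N$. In particular $N\setminus D$ is null, which gives (b), and also (c) for
$s>t$. If $\Lambda\ne\alpha$, all of $N$ is null.

There remains the case $\Lambda=\alpha$, $0<s<t$. Then $u$ is harmonic, hence
analytic, in $\Omega\cap\{u<t\}$. If $|N|>0$, then $u\equiv s$ on a component
of this set. That is impossible, because $u$ is continuous and takes only the
values $0$ and $t$ on the boundary of the component. \qed

\section{Symmetry preservation and symmetry breaking}\label{secsymm}

\subsection{Symmetry preservation under convexity}

\begin{proof}[Proof of Theorem \ref{thpres}]
Write $D=\{u\le t\}$. For $c>0$ let $\sigma(x_1,x')=(2c-x_1,x')$ and
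$\Sigma=\Omega\cap\{x_1>c\}$, so that $\sigma(\Sigma)\subset\Omega$. Put
$$ v=\min(u,u\circ\sigma)\ \text{ for }x_1\ge c,\qquad
   v=\max(u,u\circ\sigma)\ \text{ for }x_1\le c . $$
At each pair of mirror points this keeps or swaps the two values of $u$. So
$v\in H^1_0(\Omega)$, and $v$ has the same distribution function and Dirichlet
integral as $u$. Hence $(v,\Omega\cap\{v\le t\})$ is an optimal pair, and
$$ -\Delta v+\alpha v=g(v)\ \text{ in }\Omega,\qquad
   g(s)=\big(\Lambda_\Omega+\alpha\chi_{(t,\infty)}(s)\big)s . $$
Since $g$ is increasing on $[0,\infty)$, the function
$w=v\circ\sigma-v=|u\circ\sigma-u|$ satisfies $-\Delta w+\alpha w\ge0$ in
$\Sigma$. By (F4), on each component of $\Sigma$ it is either positive or
identically zero.

Consider a section $(-b,b)$ with $b>c$, and suppress $x'$. As $x_1\uparrow b$,
the difference $u\circ\sigma-u$ tends to $u(2c-b)>0$. So $w$ has no zero on
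$(c,b)$, and by continuity $u\circ\sigma>u$ there. Choosing $c=(x_1+y)/2$, we
get
$$ u(y)>u(x_1)\qquad\text{whenever }|y|<x_1<b . $$
Letting $y\to-x_1$ gives $u(-x_1)\ge u(x_1)$. The mirror image of $(u,D)$ is
optimal too, so equality holds. The claims about $D$ follow from
$D=\{u\le t\}$.
\end{proof}

\subsection{Symmetry breaking on annuli}

A radial set raises the eigenvalue above $\pi^2$ by a fixed amount, whereas a
sector raises it only by $O(a^{-2})$. The first assertion rests on the
following inequality.

\begin{lem}\label{lemgap}
If $E\subset(0,1)$ has measure at least $m\ge0$, then for all
$w\in H^1_0(0,1)$
$$ \int_0^1(w')^2+\alpha\int_Ew^2\ \ge\
   \Big(\pi^2+\frac{m^3}{3(1+1/\alpha)}\Big)\int_0^1w^2 . $$
\end{lem}

\begin{proof}
Let $e(s)=\sqrt2\sin\pi s$, and write $w=be+z$ with $z\perp e$ in $L^2(0,1)$.
The sine series of $w$ gives
$$ \int_0^1(w')^2\ge\pi^2b^2+4\pi^2\|z\|^2=\pi^2\|w\|^2+3\pi^2\|z\|^2 . $$
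Let $M=\int_Ee^2\le1$. Since $\|w\|^2=b^2+\|z\|^2$ and $be=w-z$,
\begin{align*}
M\|w\|^2&=\int_E(w-z)^2+M\|z\|^2\le2\int_Ew^2+3\|z\|^2\\
&\le2(1+1/\alpha)\Big(\alpha\int_Ew^2+3\pi^2\|z\|^2\Big).
\end{align*}
Finally $e(s)^2\ge8\min(s,1-s)^2$, so $M\ge2\int_0^{m/2}8s^2\,ds=2m^3/3$.
Combining the three estimates proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thann}]
Use polar coordinates with $r=a+s$, $0<s<1$, and write $u=r^{-1/2}w(s,\theta)$.
For $D\subset\Omega_a$ let $D_\theta=\{s:(a+s,\theta)\in D\}$. We have
$\|u\|^2=\iint w^2\,ds\,d\theta$ and
$ru_r^2=w_s^2-w^2/(4r^2)-\partial_s\big(w^2/(2r)\big)$. Therefore, for
$u\in H^1_0(\Omega_a)$,
\begin{equation}\label{eqpolar}
Q(u,D)=\int_0^{2\pi}\!\!\int_0^1\Big(w_s^2+\alpha\chi_{D_\theta}w^2
   +\frac{w_\theta^2-w^2/4}{r^2}\Big)\,ds\,d\theta .
\end{equation}

{\em Upper bound.} Let $\nu=1/(2(1-\delta))>1/2$. Take
$w=\sin\pi s\,\sin\nu\theta$ on the sector $0\le\theta\le2\pi(1-\delta)$, and
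$w=0$ elsewhere. As the set, take the remaining sector, which has area
$\delta|\Omega_a|$. Then \eqref{eqpolar} gives
\begin{equation}\label{equp}
\Lambda_{\Omega_a}\le\pi^2+\frac{\nu^2-1/4}{a^2}.
\end{equation}

{\em Lower bound.} For any $D$ let $m=\essinf_\theta|D_\theta|$. In
\eqref{eqpolar}, drop $w_\theta^2$ and apply Lemma \ref{lemgap} for almost every
$\theta$. This gives
\begin{equation}\label{eqlow}
\lambda_{\Omega_a}(\alpha,D)\ge\pi^2+\frac{m^3}{3(1+1/\alpha)}-\frac1{4a^2}.
\end{equation}

By \eqref{equp} and \eqref{eqlow}, every optimal configuration satisfies
\begin{equation}\label{eqthin}
m^3\le\frac{3(1+1/\alpha)}{4(1-\delta)^2a^2}.
\end{equation}
If $D$ is rotationally symmetric, then $|D_\theta|=m$ for almost all $\theta$,
and
$$ \delta\pi(2a+1)=|D|\le2\pi(a+1)m . $$
So $m\ge\delta/2$, and \eqref{eqthin} forces $a\le a_0(\alpha,\delta)$.
\end{proof}

\subsection{Symmetry breaking on dumbbells}

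\begin{proof}[Proof of Theorem \ref{thdumb}]
Let $h_j\to0$, and let $(u_j,D_j)$ be optimal pairs for
$\Omega_j=\Omega_{h_j}$. It suffices to prove (a) and (b) along a subsequence.
Put $U=B_-\cup B_+$. Then $|\Omega_j\setminus U|\le8h_j$, and
$\Lambda_{\Omega_j}\le\Lambda_U$ because $U\subset\Omega_j$. By Lemma
\ref{lemcomp} we may assume that $u_j\to u$ in $L^2$, where $(u,D)$ is an
optimal pair for $U$.

\smallskip
{\em Step 1: $u$ lives on one lobe.} Let $u_\pm=u\chi_{B_\pm}$. The two
inequalities $Q(u_\pm,D)\ge\Lambda_U\|u_\pm\|^2$ add up to an equality, so both
are equalities.

Suppose $u_-\ne0$. Then $(u_-/\|u_-\|,D)$ is itself an optimal pair for $U$.
The function $u_-$ is positive in $B_-$, by (F3), and zero in $B_+$. By (F2),
$D$ must therefore fill $B_+$ before it enters $B_-$: either $|D\cap B_-|=0$ or
$|D\cap B_+|=\pi$. Since $0<A<2\pi$, in both cases
$$ |D\cap B_-|<|D\cap B_+| . $$
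In the same way, $u_+\ne0$ implies the opposite inequality. So exactly one of
$u_\pm$ is nonzero. After a reflection, $u>0$ in $B_-$ and $u=0$ elsewhere. By
(F3), $u$ is uniformly continuous on $\R^2$.

\smallskip
{\em Step 2: proof of (a).} By Step 1, $\int_{B_-}u_j^2\to1$ and
$\int_{B_+}u_j^2\to0$. So $u_j$ is not symmetric for large $j$. Neither is
$D_j$, since $D_j$ determines $u_j$ by (F3).

\smallskip
{\em Step 3: proof of (b).} We first show that
\begin{equation}\label{eqsmall}
\eps_j:=\sup_{\R^2\setminus B_-}u_j\longrightarrow0 .
\end{equation}
Let $\kappa=\sqrt{\Lambda_U}$. The function $V(x,y)=u_j(x)e^{\kappa y}$ is
continuous and nonnegative on $\R^3$. It vanishes outside $\Omega_j\times\R$,
and inside it satisfies
$\Delta V=(\kappa^2-\Lambda_{\Omega_j}+\alpha\chi_{D_j})V\ge0$. So $V$ is
subharmonic on $\R^3$, by (F4).

Let $0<r\le1$. The ball of radius $r$ about $(x,0)$ lies in the cylinder
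$B_r(x)\times(-r,r)$, where $B_r(x)$ is the disc of radius $r$ about $x$. The
mean value inequality and the Cauchy--Schwarz inequality give
$$ u_j(x)\le\frac{3e^\kappa}{2\pi r^2}\int_{B_r(x)}u_j
   \le\frac{3e^\kappa}{2}\Big(\sup_{B_r(x)}u+\frac{\|u_j-u\|}{r}\Big). $$
If $x\notin B_-$, then $u(x)=0$, so the supremum is at most $\omega(r)$, where
$\omega$ is the modulus of continuity of $u$. Letting $j\to\infty$ and then
$r\to0$ proves \eqref{eqsmall}.

Since $u_j\to u$ in measure and $u>0$ in $B_-$, it follows that
$|B_-\cap\{u_j\le\eps_j\}|\to0$. Hence, if $A>\pi$, then for large $j$
$$ |\Omega_j\cap\{u_j\le\eps_j\}|\le\pi+8h_j+o(1)<A . $$
By Theorem \ref{thexist}(b), $D_j$ is a sublevel set $\Omega_j\cap\{u_j\le
t_j\}$, and it has measure $A$. So $t_j>\eps_j$, and
$D_j^c=\{u_j>t_j\}\subset B_-$.
\end{proof}

\section{Some open problems}\label{secopen}

The proofs above leave two quantitative questions unanswered.

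\begin{prob}
For fixed $\delta$, the radius $a_0(\alpha,\delta)$ grows like $\alpha^{-1/2}$
as $\alpha\to0$. Does the true threshold have this order, and if so, with what
constant?
\end{prob}

\begin{prob}
Find an equally short proof of Theorem \ref{thdumb} that gives an explicit
$h_0(\alpha,A)$.
\end{prob}

\section*{Appendix: Standard facts}

Here $G\subset\R^n$ is a bounded open set.

\smallskip\noindent
{\bf (F1)} If $G$ is Lipschitz, a function in $H^1(\R^n)$ that vanishes a.e.\
outside $G$ belongs to $H^1_0(G)$. The gradient of a function in
$H^1_{\rm loc}$ vanishes a.e.\ on each of its level sets [GT, Lemma 7.7].

\smallskip\noindent
{\bf (F2)} (Bathtub principle; see [LL, Chapter 1].) Let $0\le u\in L^2(G)$ and
$A\in[0,|G|]$. The minimum of $\int_Du^2$ over $D\subset G$ with $|D|=A$ is
attained. Every minimizer satisfies $\esssup_Du\le\essinf_{G\setminus D}u$,
since otherwise an exchange of two sets of equal measure would lower the
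integral.

\smallskip\noindent
{\bf (F3)} Let $G$ be a Lipschitz domain and $q\in L^\infty(G)$. The lowest
Dirichlet eigenvalue of $-\Delta+q$ is simple. Its eigenfunctions are the
minimizers of the Rayleigh quotient, and one of them is positive in $G$. They
vanish on $\partial G$ and belong to
$H^2_{\rm loc}(G)\cap C^{1,\beta}(G)\cap C^\gamma(\overline G)$ for all
$\beta<1$ and some $\gamma>0$. See [GT, Theorems 8.8, 8.15, 8.29, 8.38 and
Corollary 8.36]. We use these facts only qualitatively, for one $G$ and one $q$
at a time.

\smallskip\noindent
{\bf (F4)} If $G$ is connected, and $0\le w\in H^1(G)\cap C(G)$ satisfies
$-\Delta w+\alpha w\ge0$ weakly, then $w>0$ or $w\equiv0$ [GT, Theorem 8.19].

A continuous function on an open set is subharmonic if and only if its
distributional Laplacian is nonnegative, and if and only if it satisfies the
mean value inequality on all small balls about each point. It then satisfies
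this inequality on every closed ball in the set [H, Section 3.2]. In
particular, a continuous function $V\ge0$ on $\R^n$ with $\Delta V\ge0$ in
$\{V>0\}$ is subharmonic on $\R^n$, because the inequality is trivial at the
zeros of $V$.

\section*{REFERENCES}
{\footnotesize
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[BDG] Biswas, N., Das, U., Ghosh, M., On the optimization of the first weighted
eigenvalue, arXiv:2109.05543.

[BS] Brock, F., Solynin, A.Yu., An approach to symmetrization via polarization,
Trans. Amer. Math. Soc. 352 (2000), 1759--1796.

[CFP] Cadeddu, L., Farina, M.A., Porru, G., Optimization of the principal
eigenvalue under mixed boundary conditions, Electron. J. Differential Equations
2014, No. 154, 1--17.

[CGIKO] Chanillo, S., Grieser, D., Imai, M., Kurata, K., Ohnishi, I., Symmetry
breaking and other phenomena in the optimization of eigenvalues for composite
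membranes, Comm. Math. Phys. 214 (2000), 315--337; arXiv:math/9912116.

[CM] Cox, S.J., McLaughlin, J.R., Extremal eigenvalue problems for composite
membranes, I and II, Appl. Math. Optim. 22 (1990), 153--167, 169--187.

[D] Daners, D., Dirichlet problems on varying domains, J. Differential
Equations 188 (2003), 591--624.

[GT] Gilbarg, D., Trudinger, N.S., {\it Elliptic Partial Differential Equations
of Second Order}, 2nd ed., Springer, 1983.

[GLL] Gonz\'alez, M.d.M., Lee, K.-A., Lee, T., Optimal configuration and
symmetry breaking phenomena in the composite membrane problem with fractional
Laplacian, arXiv:2004.08983.

[H] H\"ormander, L., {\it Notions of Convexity}, Birkh\"auser, 1994.

[JP] Jha, K., Porru, G., Minimization of the principal eigenvalue under Neumann
boundary conditions, Numer. Funct. Anal. Optim. 32 (2011), 1146--1165.

[Kr] Krein, M.G., On certain problems on the maximum and minimum of
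characteristic values and on the Lyapunov zones of stability, Amer. Math. Soc.
Transl. (2) 1 (1955), 163--187.

[LL] Lieb, E., Loss, M., {\it Analysis}, Amer. Math. Soc., 1997.

[P] Pielichowski, W., Some remarks on the optimization of eigenvalue problems
involving the $p$-Laplacian, Opuscula Math. 28 (2008), no. 4.

[V] Vecchi, E., Symmetry and rigidity results for composite membranes and
plates, Bruno Pini Mathematical Analysis Seminar, Universit\`a di Bologna.

}

\end{document}
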